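# On the Shafarevich conjecture for hypersurfaces and degenerations of projective space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Shafarevich conjecture for hypersurfaces predicts that only finitely many smooth hypersurfaces of degree $d$ in $\mathbb P^n$ over a number field have good reduction outside a given finite set $S$ of primes. For $d\ge n+2$, we show that a counterexample would produce a degeneration that the periods of a certain volume form do not detect. We rule out such degenerations when the limit of $\mathbb P^n$ is a weighted complete intersection, or has isolated complete intersection singularities as an orbifold. For $n\ge 3$ this falls short of the conjecture. For $n=2$ no other limits occur, and we deduce that the heights of the smooth plane curves with good reduction outside $S$ lie in polynomially many dyadic intervals.

## 1. Introduction

Faltings proved that a number field carries only finitely many curves of a given genus $g\geq 2$ with good reduction outside a finite set of primes [Fa83]. Javanpeykar and Loughran conjectured the same for smooth hypersurfaces and complete intersections [JL17]. The cases proved in [An96] and [JL17] are those where the cohomology is controlled by an abelian variety. For large dimension and degree, Lawrence and Venkatesh proved over $\mathbb Q$ that the hypersurfaces with good reduction are not Zariski dense [LV20].

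This paper reduces the conjecture, for $d\ge n+2$, to a question in complex geometry and answers that question in part. **We do not prove the conjecture for any new pair $(n,d)$.**

Throughout, $n\ge2$ and $d\ge n+2$. Let $M_{n,d}$ be the affine coarse moduli space of smooth hypersurfaces of degree $d$ in $\mathbb P^n$. Let $h$ be $1$ plus the logarithmic Weil height in some affine embedding. For a finite set $S$ of prime numbers, put $N_S=2\prod_{p\in S}p$. A *dyadic interval* is an interval $[a,2a]$.

The cyclic cover $y^d=F(x)$ of a hypersurface $F=0$ has a distinguished holomorphic $n$-form $\omega$. We call a degeneration *invisible* if $\omega$ has finite local monodromy and its periods acquire no new linear relation over $\overline{\mathbb Q}$ in the limit (Definition 3.1.1). We know no example of an invisible degeneration.

**Theorem 1.0.1.** *Let $K$ be a number field. There are a constant $C$ and finitely many subvarieties $Z_1,\dots,Z_r\subset M_{n,d}$ (possibly none), each admitting an invisible degeneration, with the following property. For every $S$, the heights of the hypersurfaces over $K$ that have good reduction outside $S$ and do not lie in $\bigcup Z_i$ are contained in at most $N_S^C$ dyadic intervals.*

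**Theorem 1.0.2** (Propositions 3.1.3 and 3.3.1). *Every invisible degeneration has a klt limit $(V_0,\frac{n+1}{d}X_0)$, where $V_0$ is a degeneration of $\mathbb P^n$. Let $R_0$ be the corresponding limit of the polynomial ring. Then neither of the following holds.*

1. *$R_0$ is a complete intersection.*
2. *Away from its vertex, $\operatorname{Spec}R_0$ is a local complete intersection that is singular along at most finitely many rays.*

Nothing is assumed here about the divisor $X_0$, which may be non-reduced. For $n=2$, condition (2) is automatic, so we obtain an unconditional statement.

**Corollary 1.0.3** (Corollary 5.0.1). *For $d\ge4$, the heights of the smooth plane curves of degree $d$ over $K$ with good reduction outside $S$ lie in at most $N_S^{C(d,K)}$ dyadic intervals.*

**Remark 1.0.4.** We compare the results and methods with earlier work.

The finiteness contained in Corollary 1.0.3 is a case of [Fa83], which we do not use. The additional content is the polynomial dependence on $N_S$. We bound the number of intervals, not the number of curves.

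The use of the Subspace Theorem for integral points is due to Corvaja and Zannier [CZ02, CZ04]. Faltings [Fa02] used an étale cover to split an irreducible boundary divisor. Towers of covers are used to count integral points in [ELV23].

The monodromy of the cyclic covers was studied by Carlson and Toledo [CT99]. The klt limits are those of Hacking [Ha04] and DeVleming [De19].

Sun, Yu and Zuo [SYZ26, Lemma 3.1] show that a volume form is not exact on the Milnor fibre of an isolated hypersurface singularity, using the freeness of the Brieskorn lattice. Sections 3.2 and 3.3 give a global analogue of that argument.

The strategy is as follows. The moduli space is affine, so an integral point of large height is close to the boundary at some place in $S$. Suppose that the monodromy group becomes smaller along every boundary divisor of a subvariety. Then the boundary splits into many small components on a level cover, and the Subspace Theorem applies. Otherwise, we obtain an invisible degeneration. A vanishing theorem then shows that $\omega$ is locally the differential of a Kähler form, which forces the limit to be smooth.

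Section 2 recalls the moduli spaces and their Hodge structures. Section 3 proves Theorem 1.0.2, and Section 4 proves Theorem 1.0.1. Section 5 gives the corollaries and describes the remaining obstacle.

## 2. Hypersurfaces and their moduli

### 2.1. Basic definitions

Put $N=n+1$ and $c=N/d$, so that $0<c<1$. Let
$$\Omega=\sum_i(-1)^ix_i\,dx_0\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_n .$$
For a smooth form $F$ of degree $d$, put
$$X_F=\{F=0\}\subset\mathbb P^n,\qquad Y_F=\{y^d=F\}\subset\mathbb P^{n+1},\qquad \Lambda_F=H^n(\{F=1\},\mathbb Z).$$
The form $\omega_F=\Omega/y^N$ is holomorphic on $Y_F$. It transforms by a non-trivial character $\chi$ of $\mu_d$. Let $H_F$ be the $\chi$-eigenspace of $H^n(Y_F,\mathbb C)$. We use the following standard facts (see [St77] and [CT99]).

- The space $H_F$ is a summand of $\Lambda_F\otimes\mathbb C$ defined over $\overline{\mathbb Q}$. These spaces form a polarized complex variation of Hodge structure whose $(n,0)$-part is the line $\mathbb C\omega_F$.
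- We have $H_F=H^n_c(\mathbb P^n\setminus X_F,\mathbb L)$, where $\mathbb L$ is the kernel of the connection $\nabla=d-c\,dF/F$ on $\mathcal O(N)$. Under this identification, $\omega_F$ is the class of $\Omega$.
- The classes of $x_0\Omega,\dots,x_n\Omega$ in $\Lambda_F\otimes\mathbb C$ are linearly independent.

A hypersurface over $K$ has *good reduction outside $S$* if, for each prime $\mathfrak p$ not above $S$, it is projectively equivalent over $K$ to a hypersurface that is smooth over $\mathcal O_{K,\mathfrak p}$.

### 2.2. Level structures

Consider the forms $F$ of discriminant $1$, together with a basis of $\Lambda_F/3\Lambda_F$. They form an affine variety over $\overline{\mathbb Q}$ on which $\mathrm{SL}_N$ acts. The stabilizer of $F$ is finite and acts faithfully on $\Lambda_F$. By Minkowski's lemma, the action of $\mathrm{SL}_N$ is therefore free.

Let $\mathsf M$ be the quotient. It is affine and finite over $M_{n,d}$, and $\Lambda$, $H$ and $\omega$ descend to it. Since $\mathrm{SL}_N$-torsors are Zariski locally trivial, $\mathsf M$ locally carries a family of forms.

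For a closed subvariety $Z\subset\mathbb A^e_{\overline{\mathbb Q}}$, let $Z(S,D)$ be the set of points whose coordinates are integral outside $S$ and generate a field of degree at most $D$ that is unramified outside $S$.

**Lemma 2.2.1.** *There are $S_0$ and $D$, depending only on $n,d,K$, such that every hypersurface over $K$ with good reduction outside $S$ comes from a point of $\mathsf M(S\cup S_0,D)$.*

*Proof.* Choose $S_0$ so that the ring of $S_0$-integers of $K$ is principal. The lattices that define the local smooth models then glue to a free lattice. Hence the hypersurface has an $(S\cup S_0)$-integral equation whose discriminant is a unit. After adjoining a root of this unit, of order equal to the degree of the discriminant, we may assume that the discriminant is $1$. Now apply the Chevalley–Weil theorem to the level cover. Each step enlarges $S_0$ and the degree by amounts independent of $S$. ∎

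## 3. Invisible degenerations

### 3.1. The klt limit

A *degeneration* is a family of smooth forms $F_t$ over a punctured smooth complex algebraic curve $C\setminus\{0\}$ whose moduli point has no limit in $M_{n,d}$ as $t\to0$. A subvariety *admits* the degeneration if it contains these moduli points. We freely shrink $C$ and make finite base changes. In particular, we assume that the monodromy around $0$ is unipotent, and we regard $\omega_t$ as a vector in a fixed fibre $H$.

**Definition 3.1.1.** A degeneration is *invisible* if the following hold.

(a) The vectors $\omega_t$ are fixed by the monodromy around $0$.

(b) Every subspace of $H$ defined over $\overline{\mathbb Q}$ that contains the line $\omega_\infty=\lim_{t\to0}\mathbb C\omega_t$ contains $\omega_t$ for all small $t\neq0$.

Under (a), the function $t\mapsto\omega_t$ is meromorphic at $0$, by the regularity theorem. The line $\omega_\infty$ is the piece $F^n$ of the limit Hodge filtration on $H$.

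**Definition 3.1.2.** A *klt model* is a normal projective family $f\colon\mathcal V\to C$, equal to $\mathbb P^n$ over $C\setminus\{0\}$, with the following properties. The fibre $V_0$ is integral, the closure $\mathcal X$ of $\{F_t=0\}$ is $\mathbb Q$-Cartier and relatively ample, and $(\mathcal V,c\mathcal X+V_0)$ is plt. We call $(V_0,cX_0)$ a *klt limit*.

**Proposition 3.1.3.** *A degeneration satisfying* (a) *has a klt model.*

*Proof.* By semistable reduction, there is a smooth model $\mathcal W\to C$ whose fibre $W_0=\sum E_i$ is reduced, and on which $\mathcal X+W_0$ has simple normal crossings. The multivalued relative form $\Omega F^{-c}$ has divisor $-c\mathcal X+\sum a_iE_i$.

Put $a=\min a_i$, and call $E_i$ *minimal* if $a_i=a$. Let $e+1$ be the largest number of minimal components through a point. Since $c<1$, integration in local coordinates gives
$$\int|\omega_t|^2\asymp|t|^{2a}\,\bigl|\log|t|\bigr|^{e}.\tag{3.1}$$
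The left side is the value of a constant Hermitian form on the meromorphic vector $\omega_t$. Its average over the circle $|t|=\rho$ is therefore a convergent Laurent series in $\rho^2$ with finite polar part. Hence $e=0$, so the minimal components are disjoint.

We have $K_{\mathcal W}+c\mathcal X+W_0\sim_{\mathbb Q,C}\sum(a_i-a)E_i$, and $\mathcal X$ is relatively big. By [BCHM10], a minimal model program with scaling for this divisor terminates with a $\mathbb Q$-factorial dlt model $\mathcal W'$. It contracts no minimal component. It contracts all the others, because a nef divisor supported on the fibre is a multiple of the fibre.

If two components of $W'_0$ met, they would meet along a log canonical centre. The program is an isomorphism at the generic point of such a centre, so they would already meet in $\mathcal W$. Since $W'_0$ is connected, it is irreducible, and the pair is plt.

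Let $\mathcal V$ be the relative canonical model of $(\mathcal W',(c+\varepsilon)\mathcal X)$, for small $\varepsilon>0$. The map $\mathcal W'\dashrightarrow\mathcal V$ contracts no divisor. It is crepant for $K+c\mathcal X+W_0'\sim_{\mathbb Q,C}0$. Thus $\mathcal V$ is a klt model. ∎

Fix a klt model. Let $A$ be the closure of a hyperplane. Since $V_0$ is integral, $\mathcal X\sim dA$ and $K_{\mathcal V}\sim-NA$. Put
$$R=\bigoplus_{k\ge0}H^0(\mathcal V,kA),\qquad R_0=R/tR,\qquad \mathfrak V=[(\operatorname{Spec}R\setminus\text{vertices})/\mathbb G_m].$$
The orbifold $\mathfrak V$ has coarse space $\mathcal V$, and its charts are the index one covers of $A$.

We rescale $F$ and $\Omega$ by powers of $t$, so that $F\in R_d$ defines $\mathcal X$ and $\Omega$ generates $\omega_{\mathfrak V/C}(N)$. Klt models are stable under base change, so we may assume that this changes neither $H$ nor the line $\mathbb C\omega_t$. Since the pair is plt, (3.1) now shows that $\int|\omega_t|^2$ is bounded.

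We call the model *tame* if it satisfies (1) or (2) of Theorem 1.0.2. In either case, $\mathfrak V\to C$ is a local complete intersection morphism.

**Remark 3.1.4.** A point at which $\mathfrak V\to C$ is smooth has trivial stabilizer. Indeed, the fixed locus of the stabilizer in a chart is smooth over $C$, and the general fibre $\mathbb P^n$ has no stabilizers.

### 3.2. A de Rham complex

Assume that the model is tame, and work analytically over a small disc $\Delta\subset C$. We define a complex $\mathcal K$ on $\mathfrak V$ in degrees $0,\dots,n$. Its differential is the relative connection $\nabla=d-c\,dF/F$, and its last term is $\mathcal K^n=\omega_{\mathfrak V/\Delta}(N)$. Write $(F)$ for the ideal sheaf of $F$.

In case (2), put
$$\mathcal K^p=(F)^{n-p}\otimes\Omega^p_{\mathfrak V/\Delta}(N)\qquad(p<n),\tag{3.2}$$
where $\Omega^p$ denotes Kähler forms.

In case (1), lift generators and relations of $R_0$ to $R$. This presents $\mathfrak V$ as a complete intersection, with ideal $I$, in $\mathcal P\times\Delta$ for a weighted projective stack $\mathcal P$. Lift $F$ as well, and put $J=I+(F)$ and
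$$\mathcal K^p=(J^{n-p}/I^{n-p})\otimes\Omega^p_{\mathcal P}(N)\qquad(p<n).$$
For $m\ge1$, the operator $\nabla$ maps forms with coefficients in $I^j(F)^m$ to forms with coefficients in $I^{j-1}(F)^m+I^j(F)^{m-1}$. It is therefore well defined on these sheaves. The last differential factors through $(F)\otimes\Omega^{n-1}_{\mathfrak V/\Delta}(N)$.

**Lemma 3.2.1.** *The sheaves $\mathcal K^p$ are flat over $\Delta$, and $H^q(\mathcal K^p/t\mathcal K^p)=0$ for $p+q<n$.*

*Proof.* We may assume $p<n$.

*Case* (1). The graded pieces of $\mathcal K^p$ for the filtration by powers of $I$ are
$$\Omega^p_{\mathcal P}\otimes\operatorname{Sym}^j(I/I^2)\otimes\mathcal O_{\mathfrak V}\bigl(N-(n-p-j)d\bigr),\qquad0\le j<n-p.$$
Since $d>N$, each is a direct sum of sheaves $\Omega^p_{\mathcal P}(-k)|_{\mathfrak V}$ with $k>0$. These are flat. By Bott's formula, $\Omega_{\mathcal P}^p(-k)$ has cohomology only in degree $\dim\mathcal P$. The Koszul resolution then shows that its restriction to $\mathfrak V_0$ has cohomology only in degree $n$.

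*Case* (2). By [Gr75, Lemma 1.8], at a singular point the sheaves $\Omega^p_{\mathfrak V/\Delta}$ and $\Omega^p_{\mathfrak V_0}$ have depth at least $n+1-p$ and $n-p$ respectively. This gives flatness. It remains to show that $H^q(\mathfrak V_0,\Omega^p(-k))=0$ for $k>0$ and $p+q<n$.

Take the $m$-fold cyclic cover $V'\to\mathfrak V_0$ branched along a general member of $|mA|$, where $m$ is sufficiently divisible. By Remark 3.1.4, $V'$ is a projective variety with isolated local complete intersection singularities. Our group is a direct summand of $H^q(V',\Omega^p\otimes\mathcal M^{-1})$ for an ample line bundle $\mathcal M$.

By the depth bound, this group injects into the corresponding group on the smooth locus of $V'$. The injection factors through the cohomology $H^q(V',\underline\Omega^p\otimes\mathcal M^{-1})$ of the Du Bois complex. Since $V'$ is a local complete intersection, $\mathbb Q_{V'}[n]$ is perverse. Hence the last group vanishes for $p+q<n$, by the Kodaira–Saito vanishing theorem [Sa90, Proposition 2.33]. ∎

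**Lemma 3.2.2.** *Near $0$, the sheaf $R^nf_*\mathcal K$ is locally free, and its fibre at $t\ne0$ is $H_{F_t}$.*

*Proof.* The sheaves $R^if_*\mathcal K$ are coherent, because the differential is $\mathcal O_\Delta$-linear. The kernel of $t$ on $R^nf_*\mathcal K$ is a quotient of $\mathbb H^{n-1}(\mathcal K/t\mathcal K)$. This group vanishes by Lemma 3.2.1.

For the second assertion, it suffices to show that on a fibre with $t\neq0$ the complex resolves the extension by zero of $\mathbb L$.

Consider first (3.2). Away from $X_t$, this is the Poincaré lemma. At a point of $X_t$, choose coordinates in which $F=z$. Contraction with $z\partial_z$ preserves the complex. Its anticommutator with $\nabla$ acts on monomial forms with eigenvalues in $\mathbb Z-c$, so it is invertible. Thus the stalk is acyclic.

In case (1), the complex surjects onto (3.2). Choose local coordinates on $\mathcal P$, and a trivialization of $\mathcal O(1)$, such that $I=(w_1,w_2,\dots)$ and $F$ does not involve the $w_i$. Contraction with $\sum w_i\partial_{w_i}$ shows in the same way that the kernel is acyclic. ∎

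### 3.3. Tame limits are visible

**Proposition 3.3.1.** *An invisible degeneration has no tame klt model.*

*Proof.* Suppose that it has one. Let $j\colon\mathcal U\to\mathfrak V$ be the complement of $\mathcal X$ in the locus where $\mathfrak V\to\Delta$ is smooth. The stalk of $R^nf_*j_!\mathbb L$ at $0$ is $H^n_c(U_0,\mathbb L)$. We obtain a specialization map
$$\mathrm{sp}\colon H^n_c(U_0,\mathbb L)\to H,$$
whose image $W$ is defined over $\overline{\mathbb Q}$.

*Step 1: $W$ contains $\omega_\infty$.* Let $\mathcal Y=\operatorname{Proj}R[y]/(y^d-F)$, and let $\widetilde U_0\subset Y_0$ be the preimage of $U_0$. Then $\mathrm{sp}$ is the $\chi$-part of the morphism of mixed Hodge structures
$$H^n_c(\widetilde U_0)\to H^n(Y_0)\to H^n_{\lim}(Y_t).$$
Since $(V_0,cX_0)$ is klt, the form $\Omega/y^N$ is square integrable on $\widetilde U_0$. It therefore extends holomorphically to a smooth compactification, and defines a class $\omega_0\in F^nH^n_c(\widetilde U_0)$.

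The family $\mathcal Y$ is smooth along $\widetilde U_0$, so specialization preserves intersection numbers of compactly supported classes. Hence $\mathrm{sp}(\omega_0)$ pairs non-trivially with its complex conjugate. In particular it is non-zero, and it spans the line $\omega_\infty$.

*Step 2: $\Omega$ is locally exact in $\mathcal K$ outside $\mathcal U$.* By (b) and Step 1, we can write $\omega_t=\varphi(t)v(t)$. Here $v\colon\Delta\to W$ is holomorphic with $v(0)=\mathrm{sp}(\omega_0)$, and $\varphi$ is meromorphic. The vector $v(0)$ is not isotropic for the Hermitian form, and $\int|\omega_t|^2$ is bounded. Hence $\varphi$ is holomorphic. Therefore
$$\omega_t=\sum_i\varphi_i(t)\,\mathrm{sp}(u_i),\qquad u_i\in H^n_c(U_0,\mathbb L),\quad\varphi_i\in\mathbb C\{t\}.$$

Through the natural map $j_!\mathbb L\to\mathcal K$, the sum $\sum\varphi_iu_i$ defines a section of $R^nf_*\mathcal K$. So does $\Omega\in H^0(\mathcal K^n)$. The two sections agree for $t\ne0$, so they are equal by Lemma 3.2.2. The first has zero germ at every point $x\in\mathfrak V_0\setminus U_0$. Thus $\Omega\in\nabla(\mathcal K^{n-1}_x)$.

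*Step 3: the limit is smooth.* In a chart at $x$, Step 2 gives a relative Kähler $(n-1)$-form $\beta$ with
$$\Omega=\nabla(F\beta)=F\,d\beta+(1-c)\,dF\wedge\beta.\tag{3.3}$$
Hence the map $\Omega^n_{\mathfrak V/\Delta}\to\omega_{\mathfrak V/\Delta}$ is surjective at $x$. For a local complete intersection, its image is the Jacobian ideal times $\omega_{\mathfrak V/\Delta}$. So $\mathfrak V$ is smooth over $\Delta$ at $x$. If $F(x)=0$, then (3.3) also shows that the relative differential $dF$ does not vanish at $x$.

By Remark 3.1.4, $V_0$ is smooth and $A$ is Cartier. Since $-K_{V_0}=(n+1)A$, the Kobayashi–Ochiai theorem gives $V_0\simeq\mathbb P^n$. Thus $\mathcal X$ is a smooth family of hypersurfaces in a projective bundle over $\Delta$. This contradicts the definition of a degeneration. ∎

## 4. Proof of Theorem 1.0.1

### 4.1. Statements

Let $Z\subset\mathsf M$ be a closed irreducible subvariety over $\overline{\mathbb Q}$, of dimension $r\ge1$. Choose a resolution $Y$ of its projective closure that is an isomorphism over the smooth locus of $Z$. We require that the pullback $L=\sum a_jB_j$ of the hyperplane at infinity has simple normal crossing support $B$.

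Let $\Gamma\subset\mathrm{GL}(\Lambda)$ be the image of $\pi_1(Y\setminus B)$. Let $\Gamma_j\subset\Gamma$ be the image of the fundamental group of a punctured tubular neighbourhood of $B_j^\circ=B_j\setminus\bigcup_{i\ne j}B_i$. We call $B_j$ *small* if the Zariski closure of $\Gamma_j$ has smaller dimension than that of $\Gamma$.

**Proposition 4.1.1.** *If some $B_j$ is not small, then $Z$ admits an invisible degeneration.*

**Proposition 4.1.2.** *Suppose that every $B_j$ is small, and fix $D$. There are a proper closed subset $Z'\subset Z$ and a constant $C$ such that, for every $S$, the heights of the points of $Z(S,D)\setminus Z'$ lie in at most $N_S^C$ dyadic intervals.*

These imply Theorem 1.0.1 by Noetherian induction, starting from the components of $\mathsf M$. A component that admits an invisible degeneration is set aside, and its image in $M_{n,d}$ becomes one of the $Z_i$. Any other component of positive dimension is replaced by $Z'$. We conclude by Lemma 2.2.1, since a finite morphism of affine varieties changes $h$ by a bounded factor.

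### 4.2. Proof of Proposition 4.1.1

Let $G$ be the common identity component of the Zariski closures of $\Gamma$ and $\Gamma_j$. Let $T\subset H$ be the span of the values of $\omega$ on the universal cover of $Y\setminus B$. It is stable under $\Gamma$.

On the finite cover with monodromy group $\Gamma\cap G$, the variation $H$ is a sum $\bigoplus T_i\otimes E_i$. Here the $T_i$ are variations with irreducible monodromy, and the $E_i$ are constant Hodge structures [De87, Proposition 1.13]. The $(n,0)$-part of $H$ has rank one, so it lies in $T_i\otimes e$ for a single $i$ and a fixed $e\in E_i$. Hence $T$ is irreducible under $G$.

A power $\gamma^m$ of the loop around $B_j$ is unipotent, so it lies in $G$. It is central in $\Gamma_j$, so it commutes with $G$. By Schur's lemma, it acts trivially on $T$.

By the nilpotent orbit theorem, on the local $m$-fold cover the map $[\omega]$ to $\mathbb P(T)$ extends holomorphically across $B_j^\circ$. Let $\omega_\infty(b)$ be its value at $b$. Let $T_0\subset T$ be the span of these lines as $b$ ranges over a small ball in $B_j^\circ$. By analytic continuation along $B_j^\circ$, the space $T_0$ is stable under $\Gamma_j$, and hence under $G$. Therefore $T_0=T$.

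There are countably many subspaces of $H$ defined over $\overline{\mathbb Q}$. Each one that does not contain $T$ contains $\omega_\infty(b)$ only for $b$ in a proper analytic subset of the ball. Choose $b$ outside all these subsets, and take an algebraic curve through $b$ transverse to $B_j$. Its moduli point tends to infinity, because $Z\to M_{n,d}$ is finite. After base change, it satisfies (a) and (b). ∎

### 4.3. Proof of Proposition 4.1.2

We use the following form of the Subspace Theorem. Absolute values are normalized so that $H(x)=\prod_v\|x\|_v$ is the absolute multiplicative height.

**Theorem 4.3.1** (Evertse–Ferretti [EF13, Theorem 2.3]). *Fix $D$, and a finite set $\mathcal L$ of linear forms over $\overline{\mathbb Q}$ in $M\ge2$ variables that contains the coordinates. There are constants $m_0,\lambda,Q_0$ and a finite union $\mathcal T$ of proper subspaces with the following property.*

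*Let $K'$ be a field of degree at most $D$ containing the coefficients of $\mathcal L$. For each place $v$, choose a basis $(L_{iv})_i$ from $\mathcal L$ and real numbers $c_{iv}$. Assume that for almost all $v$ the basis consists of the coordinates and $c_{iv}=0$. Assume also that $\sum_ic_{iv}=0$ for all $v$, and that $\sum_v\max_ic_{iv}\le1$. Then the $Q\ge Q_0$ for which*
$$\prod_v\max_i\|L_{iv}(x)\|_v\,Q^{-c_{iv}}\le Q^{-1/6}\prod_v\|\det(L_{iv})_i\|_v^{1/M}$$
*has a solution $x\in K'^M\setminus\mathcal T$ lie in $m_0$ intervals of the form $[Q_i,Q_i^{\lambda})$.*

In [EF13] there is one exceptional subspace for each choice of the data. It is defined over $K'$, and its height is bounded in terms of $\mathcal L$ [EF13, Proposition 17.5]. Northcott's theorem then gives the finite union $\mathcal T$.

*Step 1: choice of a cover.* Let $\pi\colon Y'\to Y$ be the normalization of $Y$ in the Galois cover whose group $\overline\Gamma$ is the image of $\Gamma$ in $\mathrm{GL}(\Lambda/2^m\Lambda)$. The stabilizer of a component of $\pi^{-1}(B_j)$ is conjugate to the image $\overline\Gamma_j$ of $\Gamma_j$. Since $B_j$ is small, the $2$-adic closure of $\Gamma_j$ has infinite index in that of $\Gamma$. Hence
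$$|\overline\Gamma_j|/|\overline\Gamma|\to0\qquad(m\to\infty).\tag{4.1}$$

Locally, $\pi$ is a toric cover of a polydisc. So the components of $\pi^{-1}(B_j)$ are pairwise disjoint, and at most $r$ boundary components pass through any point of $Y'$.

Let $E$ be a connected component of the Cartier divisor $\pi^*B_j$. It has no embedded points, it has degree $|\overline\Gamma_j|$ over $B_j$, and $\mathcal O(E)|_E=\pi^*\mathcal O(B_j)|_E$. Put $\mathsf V=H^0(Y',k\pi^*L)$. The codimension of $H^0(Y',k\pi^*L-2ka_jE)$ in $\mathsf V$ is at most
$$\sum_{0\le i<2ka_j}h^0\bigl(E,\pi^*(kL-iB_j)\bigr).$$

Fix a very ample divisor $A'$ on $Y$ such that $A'-L$ and all $A'+B_j$ are very ample. Each term of the sum is at most $h^0(E,(1+2a_j)k\,\pi^*A')$. For large $k$, the codimension is therefore at most $C_1|\overline\Gamma_j|k^r$, where $C_1$ is independent of $m$. On the other hand,
$$M:=\dim\mathsf V\sim|\overline\Gamma|\,(L^r)\,k^r/r!\qquad(k\to\infty).$$
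By (4.1), we can fix $m$, and then $k$, so that $M\geq2$ and every such codimension is at most $M/4r$.

*Step 2: local inequalities.* Regard $\mathsf V$ as a space of functions, with basis $f_1=1,f_2,\dots,f_M$. Put $M_1=\lceil3M/4\rceil$.

Let $\mathcal E$ be a set of boundary components with a common point, where the empty set is allowed. By Step 1, there is a basis $g_{\mathcal E,1},\dots,g_{\mathcal E,M}$ of $\mathsf V$ whose first $M_1$ members vanish along each $E\in\mathcal E$ at least to the order of $k\pi^*L$. For $i\le M_1$, all the products $g_{\mathcal E,i}f_l$ are regular on the complement of the boundary components not in $\mathcal E$.

These open sets cover the projective variety $Y'$. Write $x=(f_l(P))_l$ for a point $P$ outside the boundary. By [BG06, §2.6], for every such $P$ and every place $v$ there is an $\mathcal E$ with
$$\|g_{\mathcal E,i}(P)\|_v\le\kappa_v\|x\|_v^{-1}\quad(i\le M_1),\qquad\|g_{\mathcal E,i}(P)\|_v\le\kappa_v\|x\|_v\quad(i>M_1).\tag{4.2}$$
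Here $\kappa_v\geq1$, and $\prod_v\kappa_v$ is bounded independently of $P$ and of its field of definition. Let $\mathcal L$ consist of the coordinates and all the $g_{\mathcal E,i}$, viewed as linear forms in $x$.

*Step 3: counting.* Lift each point of $Z(S,D)$ in the smooth locus of $Z$ to a point $P\in Y'$. The cover comes from a finite étale cover of $Z$, and the $f_l$ are integral over the coordinate ring of $Z$. We apply the Chevalley–Weil theorem, enlarging $S$ and $D$ by fixed amounts. Then $x$ is an $S$-integral vector over a field $K'$ that has degree at most $D$, is unramified outside $S$, and contains the coefficients of $\mathcal L$.

The discriminant of $K'$ is at most $N_S^{O(1)}$. By [Sc95], there are at most $N_S^{O(1)}$ such fields. Also, $1+\log H(x)$ is within a bounded factor of the height of the original point. We may therefore assume that $H(x)$ exceeds a fixed constant.

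Fix $K'$. Let $S'$ be the set of its places that are infinite or lie above $S$, and put $s=|S'|$. We have $\|x\|_v\ge1$ for all $v$, with equality outside $S'$. Rounding down gives numbers $\gamma_v\in\frac1{10s}\mathbb Z_{\ge0}$ such that
$$\|x\|_v\ge H(x)^{\gamma_v}\quad(v\in S'),\qquad\tfrac9{10}\le\sum_{v\in S'}\gamma_v\le1.$$
Choose $\mathcal E_v$ as in (4.2). The tuple $(\gamma_v,\mathcal E_v)_{v\in S'}$ takes at most $e^{O(s)}=N_S^{O(1)}$ values. Fix one of them.

Put $\theta=M_1/M\geq 3/4$ and $Q=H(x)^2$. For $v\in S'$, take $L_{iv}=g_{\mathcal E_v,i}$ and
$$c_{iv}=(\theta-1)\gamma_v\quad(i\le M_1),\qquad c_{iv}=\theta\gamma_v\quad(i>M_1).$$
At the other places, take the coordinates and $c_{iv}=0$. These data satisfy the hypotheses of Theorem 4.3.1. By (4.2),
$$\prod_v\max_i\|L_{iv}(x)\|_vQ^{-c_{iv}}\ll H(x)^{1-2\theta\sum\gamma_v}\le Q^{-7/40}.$$

The determinant factor in Theorem 4.3.1 is bounded below in terms of $\mathcal L$, and $7/40>1/6$. So either $Q$ is bounded, or $x\in\mathcal T$, or $\log Q$ lies in one of boundedly many dyadic intervals.

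The $f_l$ are linearly independent, so the condition $x\in\mathcal T$ defines a proper closed subset of $Y'\setminus\pi^{-1}(B)$ that does not depend on $S$. Let $Z'$ be the union of its image and the singular locus of $Z$. Summing over the fields and the tuples proves the proposition. ∎

## 5. Corollaries

**Corollary 5.0.1.** *Smooth plane curves of degree $d\ge4$ have no invisible degeneration. The heights of those over $K$ with good reduction outside $S$ lie in at most $N_S^{C(d,K)}$ dyadic intervals.*

*Proof.* For $n=2$, the charts of $\mathfrak V_0$ are klt surfaces with Cartier canonical divisor. Their singularities are Du Val, so they are isolated hypersurface singularities. Thus every klt model is tame. Now apply Theorems 1.0.2 and 1.0.1. ∎

**Corollary 5.0.2.** *Suppose that, for some $K$ and $S$, the hypersurfaces with good reduction outside $S$ give infinitely many points of $M_{n,d}$. Then $n\ge3$, and there is an invisible degeneration whose klt limit satisfies neither* (1) *nor* (2) *of Theorem 1.0.2.*

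*Proof.* By Northcott's theorem, the heights of these points are unbounded. So at least one $Z_i$ occurs in Theorem 1.0.1. Apply Theorem 1.0.2 and Corollary 5.0.1. ∎

**Remark 5.0.3.** Proposition 3.3.1 does not extend to all klt limits by a purely local argument. Let $W$ be a smooth hyperplane section of the Grassmannian $\mathrm{Gr}(2,5)$. The cone over $W$ is an isolated Gorenstein klt singularity of dimension $6$. It has a smoothing with Milnor fibre $\mathrm{Gr}(2,5)\setminus W$, which is an affine plane bundle over a four-dimensional affine quadric. Every volume form on this Milnor fibre is exact.

We do not know whether a non-trivial degeneration of $\mathbb P^n$ can have only singularities that escape detection in this way. Excluding invisible degenerations for the remaining limits would prove the conjecture for all $d\ge n+2$.

## References

[An96] Y. André, *On the Shafarevich and Tate conjectures for hyper-Kähler varieties*, Math. Ann. 305 (1996).

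[BCHM10] C. Birkar, P. Cascini, C. Hacon, J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. 23 (2010).

[BG06] E. Bombieri, W. Gubler, *Heights in Diophantine geometry*, Cambridge University Press, 2006.

[CT99] J. Carlson, D. Toledo, *Discriminant complements and kernels of monodromy representations*, Duke Math. J. 97 (1999).

[CZ02] P. Corvaja, U. Zannier, *A subspace theorem approach to integral points on curves*, C. R. Math. Acad. Sci. Paris 334 (2002).

[CZ04] P. Corvaja, U. Zannier, *On integral points on surfaces*, Ann. of Math. 160 (2004).

[De87] P. Deligne, *Un théorème de finitude pour la monodromie*, Progr. Math. 67, Birkhäuser, 1987.

[De19] K. DeVleming, *Moduli of surfaces in $\mathbb P^3$*, arXiv:1903.09230.

[EF13] J.-H. Evertse, R. Ferretti, *A further improvement of the Quantitative Subspace Theorem*, Ann. of Math. 177 (2013).

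[ELV23] J. Ellenberg, B. Lawrence, A. Venkatesh, *Sparsity of integral points on moduli spaces of varieties*, Int. Math. Res. Not. (2023).

[Fa83] G. Faltings, *Endlichkeitssätze für abelsche Varietäten über Zahlkörpern*, Invent. Math. 73 (1983).

[Fa02] G. Faltings, *A new application of Diophantine approximations*, in *A panorama of number theory*, Cambridge University Press, 2002.

[Gr75] G.-M. Greuel, *Der Gauß–Manin-Zusammenhang isolierter Singularitäten von vollständigen Durchschnitten*, Math. Ann. 214 (1975).

[Ha04] P. Hacking, *Compact moduli of plane curves*, Duke Math. J. 124 (2004).

[JL17] A. Javanpeykar, D. Loughran, *Complete intersections: moduli, Torelli, and good reduction*, Math. Ann. 368 (2017).

[LV20] B. Lawrence, A. Venkatesh, *Diophantine problems and $p$-adic period mappings*, Invent. Math. 221 (2020).

[Sa90] M. Saito, *Mixed Hodge modules*, Publ. Res. Inst. Math. Sci. 26 (1990).

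[Sc95] W. M. Schmidt, *Number fields of given degree and bounded discriminant*, Astérisque 228 (1995).

[St77] J. Steenbrink, *Intersection form for quasi-homogeneous singularities*, Compositio Math. 34 (1977).

[SYZ26] R. Sun, C. Yu, K. Zuo, *Rigidity criterion for certain Calabi–Yau families*, arXiv:2601.17894.
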